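\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Ent}{{\mathcal E}}
\newcommand{\Comp}{{\mathcal C}}
\newcommand{\Rre}{{\mathcal R}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title[Entropies of strongly irreducible sofic shifts]
{Entropies of strongly irreducible sofic shifts: Computability versus recursive enumerability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the entropies of strongly irreducible sofic shifts. In every dimension $d\geq2$ they include all non-negative computable numbers, as well as numbers of every recursively enumerable Turing degree. On the other hand, a dense set of right recursively enumerable numbers is attained in no dimension. Thus neither of the two entropy theorems of Hochman and Meyerovitch carries over to this class.
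\end{abstract}

\maketitle

\section{Introduction}

Entropy is the basic invariant of multidimensional shifts of finite type and of their symbolic factors, the sofic shifts. Its possible values are governed by recursion theory. Hochman and Meyerovitch \cite{HM} proved two theorems to this effect. First, in dimension $d\geq2$ the entropies of shifts of finite type, and likewise those of sofic shifts, are exactly the non-negative right recursively enumerable numbers. Second, the entropy of a strongly irreducible shift of finite type is computable. They asked which entropies of shifts of finite type survive under mixing assumptions.

The border between these two regimes has since been studied from both sides. Gangloff and Sablik \cite{GS} showed that all non-negative right recursively enumerable numbers are still attained when blocks can be glued at a distance linear in their size (see \cite{ST2} for recent work on such gluing conditions). Pavlov and Schraudner \cite{PS} bounded the time needed to compute the entropy of a planar block gluing shift of finite type. It follows that some computable numbers do not occur there. For subshifts with decidable language, Gangloff and Hellouin de Menibus \cite{GH} located the rate of irreducibility at which computability of the entropy is lost.

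These results do not cover sofic shifts that are themselves strongly irreducible. Such a shift is not assumed to have a decidable language, or a strongly irreducible cover. The two theorems of \cite{HM} lead to two questions, to which we know of no earlier answer:

\smallskip

Q1: Is every non-negative right recursively enumerable number the entropy of a strongly irreducible sofic shift?

\smallskip

Q2: Is the entropy of a strongly irreducible sofic shift always computable, and which computable numbers occur?

\smallskip

We settle both. Theorem \ref{obstruction} gives a negative answer to Q1, for all dimensions at once. The reason is that a strongly irreducible shift loses a definite amount of entropy whenever it loses a pattern of a given size. It therefore cannot follow a number that decreases in very small steps. Theorem \ref{realization} answers Q2: all non-negative computable numbers occur, and so do numbers of every recursively enumerable degree.

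The proof of Theorem \ref{obstruction} combines entropy minimality with the finite injury method \cite{So}. The proof of Theorem \ref{realization} rests on the simulation theorem of \cite{AS,DRS} and on Mozes' theorem \cite{Mo}. The closest earlier construction is that of Westrick \cite{We}, who showed that seas of solid squares with sizes in a co-enumerable set are sofic. Forbidding solid squares changes the entropy by too sparse a set of amounts for our purpose, so we work with thin frames instead.

\section{Notation and results}

We equip $\Z^d$ with the maximum norm and write $\varLambda_n=[0,n)^d\cap\Z^d$. Logarithms are to base $2$. Let $A$ be a finite alphabet. A {\em subshift} is a closed, translation invariant set $X\subset A^{\Z^d}$. We denote by $L_n(X)$ the set of restrictions of its points to $\varLambda_n$, and call $L(X)=\bigcup_nL_n(X)$ its {\em language}. The {\em entropy} of $X$ is
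\begin{equation}\label{eq:entropy}
h(X)=\lim_{n\to\infty}\frac{\log|L_n(X)|}{n^d}=\inf_{n}\frac{\log|L_n(X)|}{n^d},
\end{equation}
with $h(\emptyset)=-\infty$.

A subshift is {\em of finite type} if it is defined by forbidding finitely many finite patterns. It is {\em sofic} if it is the image of a subshift of finite type under a letter-to-letter map. It is {\em effectively closed} (EC) if it is defined by forbidding a recursively enumerable (r.e.) set of finite patterns. By compactness, (EC) holds if and only if the complement of the language is r.e., and sofic shifts satisfy (EC). Products and finite intersections of sofic shifts are sofic.

A non-empty subshift $X$ is {\em strongly irreducible} (SI) with {\em gap} $g\in\N$ if for all $x,y\in X$ and all sets $E,F\subset\Z^d$ at distance greater than $g$ there is $z\in X$ with
\begin{equation}\label{eq:SI}
z|_E=x|_E\quad\text{and}\quad z|_F=y|_F.
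\end{equation}

A real number is {\em right r.e.}\ if it is the limit of a computable non-increasing sequence of rationals. It is {\em computable} if some algorithm approximates it to any prescribed accuracy. The {\em Turing degree} of a real number is that of the set of rationals above it. A degree is r.e.\ if it contains an r.e.\ set.

We write $\Comp$ and $\Rre$ for the sets of non-negative computable and right r.e.\ numbers, respectively, and set
\[
\Ent_d=\{h(X)\colon X\text{ is a sofic subshift over $\Z^d$ satisfying (SI)}\}.
\]

\begin{theorem}\label{obstruction}
Every non-empty open interval in $(0,\infty)$ contains a right r.e.\ number that is not the entropy of any subshift satisfying {\em(EC)} and {\em(SI)}, in any dimension $d\geq1$.
\end{theorem}

\begin{theorem}\label{realization}
Let $d\geq2$.
\begin{itemize}
\item[(i)] Every non-negative computable number belongs to $\Ent_d$.
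\item[(ii)] For every r.e.\ Turing degree, the elements of $\Ent_d$ of that degree are dense in $[0,\infty)$.
\end{itemize}
\end{theorem}

Together the theorems place $\Ent_d$ strictly between the two classes appearing in \cite{HM}.

\begin{coro}\label{between}
For $d\geq2$ we have $\Comp\subsetneq\Ent_d\subsetneq\Rre$. The Turing degrees of the elements of $\Ent_d$ are exactly the r.e.\ degrees.
\end{coro}

\begin{proof}[\bf Proof of Corollary \ref{between}]
The inclusion $\Ent_d\subset\Rre$ is contained in \cite{HM} (see also Lemma \ref{upper}), and it is strict by Theorem \ref{obstruction}. Every right r.e.\ number has r.e.\ degree. The remaining claims follow from Theorem \ref{realization}.
\end{proof}

\begin{remark}
Both parts of Theorem \ref{realization} are false for planar shifts of finite type: the first by \cite{PS}, the second by \cite{HM}.
\end{remark}

Theorem \ref{obstruction} is proved in Section \ref{sec:obstruction}, and Theorem \ref{realization} in Section \ref{sec:realization}.

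\section{Numbers that are not entropies}\label{sec:obstruction}

We begin the proof of Theorem \ref{obstruction} with two lemmas. For a subshift $X\subset A^{\Z^d}$ and a pattern $p\in A^{\varLambda_n}$, let $X^p$ be the set of points of $X$ in which no translate of $p$ occurs.

The first lemma is standard. Its second part is a quantitative form of entropy minimality; compare \cite{QT,Pa}. We include the proof because we need explicit constants.

\begin{lemma}\label{drop}
Let $X\subset A^{\Z^d}$ satisfy {\em(SI)} with gap $g$. Put
\begin{equation}\label{eq:delta}
\delta_n=(n+2g)^{-d}\,|A|^{-(n+2g)^d}.
\end{equation}
Then the following hold for every $n$.
\begin{itemize}
\item[(a)] $(n+g)^{-d}\log|L_n(X)|\leq h(X)\leq n^{-d}\log|L_n(X)|$.
\item[(b)] If $p\in L_n(X)$, then $h(X^p)\leq h(X)-\delta_n$. For every other $p\in A^{\varLambda_n}$ we have $h(X^p)=h(X)$.
\end{itemize}
\end{lemma}

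\begin{proof}
(a) The upper bound is \eqref{eq:entropy}. By (SI), arbitrary elements of $L_n(X)$ can be prescribed on the cubes $\varLambda_n+(n+g)v$, $v\in\varLambda_k$. This gives the lower bound as $k\to\infty$.

(b) If $p\notin L_n(X)$, then $X^p=X$. Let $p\in L_n(X)$ and $l=n+2g$. Divide $\varLambda_{kl}$ into $k^d$ cells of side $l$. Take $v\in L_{kl}(X^p)$ and a set $J$ of cells. Applying (SI) once for each cell in $J$, we find $v_J\in L_{kl}(X)$ that agrees with $v$ outside these cells and shows $p$ at the center of each of them.

Since $p$ does not occur in $v$, the pattern $v_J$ determines $J$. It also determines $v$ up to at most $|A|^{l^d|J|}$ choices. Summing over $J$ gives
\[
|L_{kl}(X)|\geq|L_{kl}(X^p)|\,\big(1+|A|^{-l^d}\big)^{k^d}.
\]
Now let $k\to\infty$ and use $\log(1+t)\geq t$ for $0\leq t\leq1$.
\end{proof}

\begin{lemma}\label{upper}
From an enumeration of forbidden patterns defining $X$ one can compute a non-increasing sequence of rationals with limit $h(X)$.
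\end{lemma}

\begin{proof}
A pattern lies outside $L_n(X)$ if and only if, for some larger cube, every extension to that cube contains a forbidden pattern. So the complements of the sets $L_n(X)$ can be enumerated uniformly. By \eqref{eq:entropy}, a rational $r$ exceeds $h(X)$ if and only if $|L_n(X)|<2^{rn^d}$ for some $n$. We enumerate these $r$ and take successive minima.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{obstruction}]
Let $0\leq u<v$ be rational. We construct a computable non-increasing sequence of rationals $y_t$ whose limit $h$ lies in $(u,v)$ and has the required property.

Enumerate, with indices $e\geq1$, all tuples consisting of a dimension $d_e$, an alphabet $A_e$, a number $g_e$, and a program listing forbidden patterns. Let $X_e$ be the resulting subshift. We must ensure that $h(X_e)\neq h$ whenever $X_e$ satisfies (SI) with gap $g_e$.

\smallskip
\noindent{\em Parameters.} Put $y_0=(u+v)/2$ and $\eta_0=(v-u)/2$. For $e=1,2,\dots$ in turn, set
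\[
I_e=1+\sum_{1\leq i<e}I_iK_i,\qquad \varepsilon_e=\frac{\eta_{e-1}}{4I_e}.
\]
Let $n_e$ be the least positive integer with
\begin{equation}\label{eq:n}
v\Big(1-\Big(\frac{n_e}{n_e+g_e}\Big)^{d_e}\Big)\leq\frac{\varepsilon_e}2.
\end{equation}
Let $\delta(e)$ be the number \eqref{eq:delta} formed with $n_e,g_e,d_e,A_e$. Finally let $K_e\geq4$ be the least integer for which
\[
\eta_e:=\varepsilon_e/K_e\leq\delta(e)/4 .
\]
All these quantities are computable from $e$, and $\eta_e\leq\eta_{e-1}/16$.

\smallskip
\noindent{\em Construction.} Time is divided, for each index $e$, into {\em phases}. A phase of $e$ begins at time $0$, and a new one begins after each move (defined below) of a smaller index. At the beginning of a phase we let $z$ be the current value of the sequence and put
\[
m=\big\lceil 2^{\,n_e^{d_e}(z-\eta_e)}\big\rceil .
\]
Let $b$ be the $m$-th smallest of the numbers $h(X_e^p)$, counted with multiplicity, where $p$ runs over all patterns on $\varLambda_{n_e}$. If there are fewer than $m$ patterns, let $b=+\infty$. By Lemma \ref{upper} we can compute approximations $b_t\geq b$ that decrease to $b$.

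The index $e$ is {\em ready} at time $t$ if $e\leq t$, it has made fewer than $K_e$ moves in its current phase, and for that phase
\begin{equation}\label{eq:ready}
b_t<y_t-2\eta_e .
\end{equation}
If some index is ready, the least ready index $e$ {\em moves}: we put $y_{t+1}=y_t-\eta_e$. Otherwise we put $y_{t+1}=y_t$.

By induction, $e$ has at most $I_e$ phases and makes at most $I_eK_e$ moves. Its moves therefore lower the sequence by at most $\eta_{e-1}/4$ in total. Hence, for every $e\geq0$,
\begin{equation}\label{eq:tail}
\text{all indices $i>e$ together lower the sequence by less than $\eta_e/2$.}
\end{equation}
In particular $h=\lim y_t$ lies in $(u,v)$, and $0<z-\eta_e<v$ in every phase of every $e$.

\smallskip
\noindent{\em Verification.} Suppose that $X=X_e$ satisfies (SI) with gap $g_e$ and that $h(X)=h$. We drop the index $e$. Let $z,m,b$ belong to the last phase of $e$, and let $k$ be the number of moves of $e$ in that phase. By Lemma \ref{drop}(b),
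\begin{equation}\label{eq:dichotomy}
b<h\iff m\leq|L_n(X)|\iff b\leq h-4\eta .
\end{equation}

We claim that these conditions hold. If $k=0$, then $h\geq z-\eta$ by \eqref{eq:tail}. So $|L_n(X)|\geq2^{n^dh}\geq2^{n^d(z-\eta)}$, which gives $|L_n(X)|\geq m$. If $k\geq1$, let $t$ be the time of the last move of $e$. Then \eqref{eq:ready} and \eqref{eq:tail} give $b<y_t-2\eta<h$. This proves the claim.

Thus $b\leq h-4\eta$, and \eqref{eq:ready} holds for all large $t$. If $k$ were smaller than $K$, the index $e$ would eventually be ready, and it or a smaller index would move again. Hence $k=K$, and so
\[
h\leq z-\varepsilon .
\]
But $|L_n(X)|\geq m$, so Lemma \ref{drop}(a) and \eqref{eq:n} yield
\[
h\geq(z-\eta)\Big(\frac n{n+g}\Big)^d\geq z-\eta-\frac\varepsilon2\geq z-\frac34\,\varepsilon .
\]
This contradiction proves the theorem.
\end{proof}

The same two lemmas give a fact needed in the next section. The idea of deciding a language by means of entropy minimality is not new; see \cite{AH}.

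\begin{prop}\label{degree}
If $X$ satisfies {\em(EC)} and {\em(SI)}, then $h(X)$ and $L(X)$ have the same Turing degree.
\end{prop}

\begin{proof}
By Lemma \ref{drop}(a), the language computes the entropy to any accuracy. Conversely, given $p\in A^{\varLambda_n}$, use $h(X)$ to find a rational $r$ with $h(X)-\delta_n<r<h(X)$. By Lemma \ref{drop}(b), exactly one of the statements $p\notin L_n(X)$ and $h(X^p)<r$ is true. Both are semi-decidable, by (EC) and Lemma \ref{upper}.
\end{proof}

\section{Sofic shifts with prescribed entropy}\label{sec:realization}

We now turn to Theorem \ref{realization}. We introduce a family of colored frames, show that forbidding an enumerable set of their types gives a sofic shift, and then choose the forbidden types so as to reach a given entropy.

For odd $w\geq3$ let $F_w\subset\Z^2$ be the union of the {\em stem} and the {\em bar},
\[
[0,w)\times[0,2^w)\qquad\text{and}\qquad[-2^w,0)\times[2^{w-1},2^{w-1}+w).
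\]
Each of them has $s_w=w2^w$ sites. The {\em frame} $T_w$ is the pattern on $F_w$ whose symbol at a site records three things:
\begin{itemize}
\item whether the site lies in the stem or in the bar;
\item which of its four neighbors lie in $F_w$;
\item a bit: at $(i,t)$ in the stem, and at $(-1-t,2^{w-1}+i)$ in the bar, this is the coefficient of $2^i$ in the binary expansion of $t$.
\end{itemize}
All frames use one set $\Gamma$ of $64$ symbols.

Let $Q\geq2$ and $A=\{0\}\cup\big(\Gamma\times\{0,\dots,Q-1\}\big)$. The second entry of a non-zero symbol is its {\em color}. A {\em copy} of $T_w$ in $x\in A^{\Z^2}$ is a translate of $F_w$ on which $x$ is non-zero and shows $T_w$ in its first entries. The colors are arbitrary.

\smallskip
\noindent{\bf Fact 1.} Distinct copies of frames in $x$ are disjoint.

Indeed, a copy can be recovered from any one of its sites by following the recorded neighbors.

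\smallskip
\noindent{\bf Fact 2.} Distinct copies of $T_w$ in $x$ differ by a vector of norm at least $2^{w-1}$.

Indeed, if $0\leq a<2^{w-1}$ and $|b|<2^{w-1}$, then $F_w$ and $F_w+(a,b)$ both contain $(0,b+2^{w-1})$.

\smallskip
Read the colors in the stem of a copy of $T_w$ row by row, from the bottom and from the left. If the first non-zero color is the $m$-th one and equals $c$, we say that the copy has {\em type} $(w,m,c)$. We call $w$ the {\em width} of this type. A copy whose stem has only the color zero has no type. The proportion of colorings of type $(w,m,c)$ is $Q^{-m}$, and there are fewer than $Qs_w$ types of width $w$. For a set $S$ of types, put
\[
X_S=\{x\in A^{\Z^2}\colon\text{no copy of a frame in $x$ has its type in $S$}\}.
\]

We shall use two published results.

\smallskip
\noindent{\bf Simulation} (\cite{AS,DRS}). If a subshift $O$ over $\Z$ satisfies (EC), then the configurations $(a,b)\mapsto o(a)$, $o\in O$, form a sofic shift over $\Z^2$. After a linear change of coordinates, the same holds for the configurations $(a,b)\mapsto o(a+b)$.

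\smallskip
\noindent{\bf Substitution} (\cite{Mo}). The subshift generated by a primitive substitution that replaces each letter by a $2\times2$ block is sofic.

\smallskip
We also use plane-walking automata, as in \cite{ST1}. A {\em walker} has finitely many states and one head on $\Z^2$. Depending on its state and on the symbol under the head, it stops, rejects, or changes state and moves to a neighboring site. It may run forever.

\begin{lemma}\label{walker}
Let $Y$ be a sofic shift over $\Z^2$ and fix a walker. The points of $Y$ that the walker does not reject from any starting site form a sofic shift.
\end{lemma}

\begin{proof}
Add a layer assigning a set of states to each site. Require that each set contain the initial state, that the assignment be closed under the moves of the walker, and that no listed state reject at its site. These rules are local. They can be met if and only if no run rejects, since one may list exactly the reachable pairs of a site and a state.
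\end{proof}

\begin{prop}\label{sofic}
For every $Q\geq2$ there is $w_0$ such that $X_S$ is sofic whenever $S$ is an r.e.\ set of types of width at least $w_0$.
\end{prop}

\begin{proof}
Each copy of a frame will send a description of its type to a table in which no forbidden type is listed.

\smallskip
\noindent{\em Tags.} Consider a type $(w,m,c)$ whose first non-zero color sits at the site $(i_0,t_0)$ of the stem. Its {\em tag} is the word $\tau_0\dots\tau_{w-1}$, with indices read modulo $w$, where $\tau_i$ records
\begin{itemize}
\item the coefficient of $2^i$ in the binary expansion of $t_0$;
\item the value $c$ if $i=i_0$, and $0$ otherwise;
\item the mark {\em first} if $i=0$, and the mark {\em second} if $i=1$.
\end{itemize}
These letters come from a finite alphabet $\Delta$. For $M$ coprime to $w$, the word
\[
\tau^{(M)}=\tau_0\,\tau_M\,\tau_{2M}\dots\tau_{wM}
\]
of length $w+1$ is called a {\em code} of the type. The mark {\em first} appears exactly at its two ends. The position of the mark {\em second} determines $M$ modulo $w$, so a code determines its type.

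Let $O$ be the subshift over $\Z$, with alphabet $\Delta$ and one blank, that forbids all codes of types in $S$. It satisfies (EC). By the simulation theorem, the configurations $(a,b)\mapsto o(a+b)$, $o\in O$, are the letter-to-letter images of the tilings by some finite set $\mathcal T$ of Wang tiles. We call the image of a tile its {\em table letter}.

\smallskip
\noindent{\em Grids.} On the alphabet $\{+,-,\circ\}$, replace the letter $\ell$ by the block having $\ell,-,+,\circ$ at $(0,0),(1,0),(0,1),(1,1)$, respectively. This substitution is primitive, so it generates a sofic shift $G$. Sites carrying $\circ$ are called {\em nodes}.

Repeated desubstitution shows that every point of $G$ has the following form. There are $2$-adic integers $\xi,\zeta$ such that a site $(a,b)\neq(\xi,\zeta)$ is a node if and only if $a-\xi$ and $b-\zeta$ have the same $2$-adic valuation. The nodes with valuation $j$ form a coset of $M\Z^2$, where $M=2^{j+1}$. We call it the {\em grid of mesh $M$}. A row or column that meets this grid contains no other nodes. If $(\xi,\zeta)$ is a node, it is the only node in its row and in its column. A walker can thus move within a grid by proceeding to the next node in a given direction.

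\smallskip
\noindent{\em The cover.} Let $Y$ be the product of the full shift $A^{\Z^2}$, the shift $G$, and four further full shifts. The latter assign to every site a tile from $\mathcal T$, a {\em stem letter} from $\Delta$, an optional {\em start mark}, and an optional {\em probe symbol} from $\Delta\times\{0,1,2,3\}$. We impose two tests and apply Lemma \ref{walker} to each.

The first walker starts at a node. It rejects if the tile there does not match the tile at the next node to the right or at the next node above. If it never rejects, each grid carries a tiling by $\mathcal T$.

The second walker begins by checking that it stands at the lower left corner of the stem of a copy of some $T_w$, with $w\geq w_0$ odd, and that this copy has a type. Finite memory suffices for this:
\begin{itemize}
\item It scans the stem by rows and the bar by columns, checking that the recorded neighbors describe two rectangles joined as in $F_w$.
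\item In each rectangle it checks that the first line of bits is all zeros, that the last is all ones, and that each further line arises from the previous one by adding $1$ without overflow.
\item It checks that the bar begins at the row of the stem representing $2^{w-1}$. From the right end of that row it walks north-west to the left side of the stem, where it must be level with the top row of the bar.
\end{itemize}
If a check fails, the walker stops. It never rejects during this part. Having found a copy with tag $\tau$, it rejects unless all of the following hold.
\begin{itemize}
\item[(T1)] The stem letter at each site $(i,t)$ of the stem is $\tau_{i+t-t_0}$. For this the walker verifies row $t_0$ directly and checks that each row is the cyclic shift of the row below.
\item[(T2)] The stem contains exactly one start mark. It sits on a node whose stem letter is marked {\em first}. Higher up in the same column of the stem there is another such node. On the nodes from the start mark up to the next such node, inclusive, probe symbols are present and their letters equal the stem letters. These nodes form the initial {\em probe column}.
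\item[(T3)] The following loop ends without rejection. If the probe letters in the current probe column equal the table letters there, stop. Otherwise pass to the nodes one grid step to the right. They must carry the same probe letters, and their digits must form a strictly larger number in base $4$. If they do, they become the current probe column; if not, reject.
\end{itemize}
In (T3) the two letters marked {\em first} delimit the probe column, so again finite memory suffices. Let $\widehat Y\subset Y$ be the sofic shift of points that pass both tests. We show that its projection to $A^{\Z^2}$ is $X_S$.

\smallskip
\noindent{\em The projection lies in $X_S$.} Consider a point of $\widehat Y$ and a copy of $T_w$ in it, with $w\geq w_0$ and tag $\tau$. The column in (T2) contains two nodes, so it meets a grid of some mesh $M$. As $w$ is odd, (T1) and (T2) show that the initial probe column spells the code $\tau^{(M)}$. The loop (T3) has at most $4^{w+1}$ rounds and does not reject. Hence this code occurs in a point of $O$, and its type is not in $S$.

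\smallskip
\noindent{\em Every $x\in X_S$ is a projection.} Fix any point of $G$. By Fact 1 we can choose stem letters satisfying (T1). The grid of mesh $M$ will serve the odd widths $w$ with $M\leq w<2M$. Each stem of such a width is crossed by a column of this grid. We identify the grid with $\Z^2$.

Cut $\Z$ into consecutive blocks of length $3M$, numbered by the integers. Reserve the blocks whose number is congruent to $w$ modulo $M$ for the width $w$. Write into these blocks, one per block and in cyclic order, the codes $\tau^{(M)}$ of the types of width $w$ outside $S$. Fill all remaining places with blanks. Distinct codes are separated by blanks, so the resulting sequence $o$ lies in $O$. Each listed code of width $w$ recurs with period at most
\[
3M^2Qs_w\leq P_w:=3Qw^32^w .
\]
Put on the grid a tiling with table letters $o(a+b)$.

Group the rows of the grid into {\em lanes} of $3M$ consecutive rows, reserved for the widths in the same way. A copy of $T_w$ with a type will use a lane reserved for $w$ that lies within the vertical range of its stem. There are at least $2^w/(3w^3)-2$ such lanes. A lane has $3M$ rows, and the stem letters along a column of the grid repeat with period $w$, so the position of the mark {\em first} is not at our disposal. We therefore use {\em double lanes}, of $6M$ rows, in place of lanes, again reserved by their number modulo $M$. At least $2^w/(6w^3)-2$ of them are available to the copy. Since $2w\leq6M$, each contains $w+1$ consecutive nodes in one column of the stem that spell $\tau^{(M)}$.

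Once the double lane is chosen, put the start mark on the lowest of these nodes. Copy the code to the right along the grid until it first agrees with the table. This takes at most $P_w$ grid steps. Number the probe columns $0,1,2,\dots$ in base $4$, which is possible because $P_w<4^{w+1}$ for large $w$. Then (T2) and (T3) hold, provided that different probes do not overlap.

Probes of different widths use different grids or different double lanes. Two copies of $T_w$ can interfere only if their vertical offset is less than $2^w$ and their horizontal offset is at most $w(P_w+1)$. By Fact 2, a given copy can interfere with only $O(Qw^4)$ others. For $w\geq w_0(Q)$ this is less than the number of available double lanes. So we can go through the copies in any order and give each a double lane not used by an earlier copy that could interfere with it. The resulting point lies in $\widehat Y$ and projects to $x$.
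\end{proof}

To reach small entropies we dilute $X_S$. For $R\geq1$ fix
\begin{equation}\label{eq:Q}
Q=(70R^2)^{11}.
\end{equation}
Let $Z_S$ be the set of $x\in A^{\Z^2}$ such that
\begin{itemize}
\item distinct non-zero sites of $x$ are at distance at least $R$;
\item for every $u\in\Z^2$, the configuration $v\mapsto x(u+Rv)$ belongs to $X_S$.
\end{itemize}
From now on, copies of frames are understood to be dilated by $R$. An $R\times R$ square contains at most one non-zero site, so it can be filled in at most $65QR^2$ ways. Thus
\begin{equation}\label{eq:small}
h(Z_S)\leq R^{-2}\log(65QR^2)\longrightarrow0\qquad(R\to\infty).
\end{equation}

\begin{prop}\label{dilute}
The subshift $Z_S$ satisfies {\em(SI)} with gap $R$. A pattern belongs to $L(Z_S)$ if and only if its extension by zeros belongs to $Z_S$. If $X_S$ is sofic, so is $Z_S$.
\end{prop}

\begin{proof}
Given $x,y\in Z_S$ and $E,F$ at distance greater than $R$, let $z$ equal $x$ on $E$, $y$ on $F$, and $0$ elsewhere. A copy of a frame in $z$ consists of non-zero sites connected by steps of length $R$. So it lies in $E$ or in $F$, and $z\in Z_S$. The case $F=\emptyset$ gives the second claim. For the third, dilate by $R$ the local rules of a finite type cover of $X_S$ and add the distance constraint.
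\end{proof}

The next lemma shows that the frames of one width can lower the entropy in steps finer than the total effect of the next width. Put
\[
\sigma_w=(70R^2)^{-2s_w}.
\]

\begin{lemma}\label{tune}
For each $R$ there is $w_1$ such that the following holds for all odd $w\geq w_1$. Let $S$ be a set of types of width less than $w$, and let $a$ be a real number with
\[
0<h(Z_S)-a<\sigma_w .
\]
Then there is a set $S'$ of types of width $w$ with
\[
0<h(Z_{S\cup S'})-a<\sigma_{w+2}.
\]
\end{lemma}

\begin{proof}
Write $s=s_w$. Let $\theta\in[\frac12,1]$ be a multiple of $Q^{-s}$; both endpoints qualify, as $Q$ is even. Expand $1-\theta=\sum_{m=1}^sk_mQ^{-m}$ with digits $0\leq k_m<Q$. Let $S_\theta$ consist of the types $(w,m,c)$ with $1\leq c\leq k_m$. Exactly the proportion $\theta$ of the colorings of $T_w$ has no type in $S_\theta$. Put $H(\theta)=h(Z_{S\cup S_\theta})$.

For $p\in L_n(Z_S)$ let $N(p)$ be the number of copies of $T_w$ in $p$. By Fact 1, these copies can be recolored independently and arbitrarily within $L_n(Z_S)$. Therefore
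\begin{equation}\label{eq:count}
|L_n(Z_{S\cup S_\theta})|=\sum_{p\in L_n(Z_S)}\theta^{N(p)} .
\end{equation}
As $N(p)\leq n^2$, this gives $|H(\theta)-H(\theta')|\leq|\log\theta-\log\theta'|\leq3|\theta-\theta'|$. For $w\geq9$ we have $s_{w+2}\leq5s$. By \eqref{eq:Q}, consecutive values $\theta,\theta'$ thus satisfy
\begin{equation}\label{eq:step}
|H(\theta)-H(\theta')|\leq3Q^{-s}<(70R^2)^{-10s}\leq\sigma_{w+2}.
\end{equation}

We next show that, for large $w$ and uniformly in $S$,
\begin{equation}\label{eq:range}
H(1)-H(\tfrac12)\geq\sigma_w .
\end{equation}
Let $F_w^+$ be the set of sites within distance $1$ of $F_w$. Then
\[
|F_w^+|\leq2(w+2)(2^w+2)=2s(1+o(1)).
\]
The set $U=RF_w^++[0,R)^2$ fits into a square of side $l=2^{w+1}R$. Choose $\lfloor n/l\rfloor^2$ disjoint translates of $U$ in $\varLambda_n$, and let $p$ be uniformly distributed on $L_n(Z_S)$.

Condition on $p$ outside one of these translates, say $U$ itself. There are at most $(65QR^2)^{|F_w^+|}$ ways to fill $U$. Among them are the $Q^{2s}$ fillings that put an arbitrarily colored copy of $T_w$ on $RF_w$ and zeros on the rest of $U$. These are all admissible: the set $RF_w$ is at distance greater than $R$ from the complement of $U$, it carries no other copy of a frame by Fact 1, and $S$ has no type of width $w$. So the conditional probability of a copy on $RF_w$ is at least
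\[
\rho=Q^{2s}(65QR^2)^{-|F_w^+|}\geq(65R^2)^{-2s}\,2^{-o(s)} .
\]
Conditioning successively, we find that the mean of $2^{-N(p)}$ is at most $(1-\rho/2)^{\lfloor n/l\rfloor^2}$. By \eqref{eq:count}, it follows that $H(1)-H(\frac12)\geq\rho/(2l^2)$. Since $\log l=o(s)$, this proves \eqref{eq:range}.

By hypothesis and \eqref{eq:range}, $H(\frac12)<a<H(1)$. Let $\theta$ be the least value with $H(\theta)>a$. By \eqref{eq:step}, the set $S'=S_\theta$ has the required property.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{realization}]
It suffices to treat $d=2$. Indeed, placing independent points of a planar subshift on parallel planes of $\Z^d$ preserves soficity, (SI) and entropy.

\smallskip
(i) The number $0$ is the entropy of a one-point shift. Let $h>0$ be computable. By \eqref{eq:small}, choose $R$ with $h(Z_\emptyset)<h$. Fix an odd $w_*\geq\max(w_0,w_1)$.

The entropies of mixing shifts of finite type over $\Z$ are the logarithms of the Perron numbers \cite{Li}. They are computable and dense in $[0,\infty)$. Such shifts satisfy (SI). Using one of them independently in each row, we obtain a planar shift of finite type $V$ satisfying (SI) such that the computable number $a=h-h(V)$ obeys
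\[
0<h(Z_\emptyset)-a<\sigma_{w_*}.
\]

Apply Lemma \ref{tune} for $w=w_*,w_*+2,\dots$ in turn. We obtain increasing finite sets $S(w)$ of types of width less than $w$, with $S(w_*)=\emptyset$ and
\begin{equation}\label{eq:invariant}
0<h(Z_{S(w)})-a<\sigma_w .
\end{equation}
These sets can be found by an algorithm. Indeed, for finite $S$ the entropy $h(Z_S)$ is computable uniformly in $S$, by Proposition \ref{dilute} and Lemma \ref{drop}(a). So the strict inequalities \eqref{eq:invariant} are semi-decidable. At each step we test the finitely many candidates in parallel and keep the first that succeeds.

Hence $S=\bigcup_wS(w)$ is r.e. By Propositions \ref{sofic} and \ref{dilute}, $Z_S$ is sofic and satisfies (SI). For each $n$ we have $L_n(Z_S)=L_n(Z_{S(w)})$ once $w$ is large. So \eqref{eq:entropy} and \eqref{eq:invariant} give
\[
h(Z_S)=\inf_wh(Z_{S(w)})=a .
\]
The product $Z_S\times V$ is sofic, satisfies (SI), and has entropy $h$.

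\smallskip
(ii) Let $W\subset\N$ be r.e.\ and let $0\leq u<v$. Choose $R$ with $h(Z_\emptyset)<v$ and an odd $w_*\geq\max(w_0,3)$. Put
\[
S=\{(w_*+2k,1,1)\colon k\in W\}.
\]
By Propositions \ref{sofic} and \ref{dilute}, $Z_S$ is sofic and satisfies (SI), and $W$ computes its language. Conversely, a single copy of type $(w_*+2k,1,1)$ surrounded by zeros is admissible if and only if $k\notin W$. By Proposition \ref{degree}, $h(Z_S)$ has the degree of $W$.

Choose a rational $r\geq0$ with $h(Z_S)+r\in(u,v)$. By (i), $r\in\Ent_2$, and taking a product shows that $h(Z_S)+r\in\Ent_2$. This number also has the degree of $W$.
\end{proof}

\begin{remark}
We determine the computable elements and the Turing degrees of $\Ent_d$, but we do not give an exact description of this set. Nor do we treat the problem from \cite{HM} of describing the entropies of strongly irreducible shifts of finite type. The obstruction of Section \ref{sec:obstruction} compares the accuracy $O(1/n)$ in Lemma \ref{drop}(a) with the drop $2^{-O(n^d)}$ in Lemma \ref{drop}(b). Since the second quantity depends on $d$, it is natural to ask whether the inclusions $\Ent_d\subset\Ent_{d+1}$ are strict for $d\geq2$.
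\end{remark}

\end{document}
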